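\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\s}{\mathsf s}

\title{Quasi-modular forms from K3 fibrations with singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the genus 0 Gopakumar-Vafa invariants of a K3 fibered threefold in the classes which come from a smooth fiber. If every fiber has log canonical threshold greater than $2/3$, we show that they are governed by one vector-valued quasi-modular form, and we find its holomorphic anomaly equation. This allows all semi-log-canonical fibers, including Type III fibers with arbitrary monodromy. The proof splits each singular fiber into elementary ones and evaluates their contributions in closed form.
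\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $X$ be a smooth projective threefold over $\C$. A curve class $\alpha$ with $c_1(X)\cdot\alpha=0$ has a genus 0 Gromov-Witten (GW) invariant
$$N^X_{0,\alpha}=\deg\left[\ov M_0(X,\alpha)\right]^{vir}.$$
When $X$ is swept out by K3 surfaces, the invariants of fiber classes are expected to be Fourier coefficients of a single automorphic form. We ask what singular fibers do to this form.

\begin{defn}
A K3 fibration is a morphism $p:X\to M$ from a smooth projective threefold to a smooth curve, such that the general fiber $X_t$ is a K3 surface and $\omega_X$ is pulled back from $M$. A polarization is a primitive sublattice $L\subset H^2(X_t,\Z)$ which consists of restrictions of line bundles on $X$ and contains the restriction $H$ of an ample one.
\end{defn}\noindent
For $\beta\in L^*$ with $\beta\cdot H>0$, let $\GW_\beta$ be the sum of $N^X_{0,\alpha}$ over the classes $\alpha$ which come from $H_2(X_t,\Z)$ and have degrees $\beta$ on $L$. The Gopakumar-Vafa (GV) invariants $n_\beta$ are defined by $\GW_\beta=\sum_{d|\beta}d^{-3}n_{\beta/d}$. Write $[F]_e$ for the coefficient of $q^e$ in $F$, and $\Delta=q\prod(1-q^m)^{24}$.

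If the fibers have only nodes, then by \cite{mp,kmps}
\begin{equation}\label{shape}
n_\beta=\left[\varphi_\beta/\Delta\right]_{\beta^2/2},
\end{equation}
where $\varphi$ is the Noether-Lefschetz series, a modular form with components indexed by $L^*/L$. See \cite{dps} for further examples with irreducible fibers. Greer \cite{greer} treated section classes on Weierstrass fibrations over ruled surfaces, where a fiber can break into two rational elliptic surfaces. There $\varphi$ is quasi-modular of weight 10, and $\partial\varphi/\partial E_2=-\frac b{12}E_8$ for $b$ broken fibers. For Type III fibers, the completed Noether-Lefschetz series is only mixed mock modular \cite{egt,garcia}. We will see that the curve counts are quasi-modular nonetheless.

Put $\s=y-2+y^{-1}$ and
$$\phi=\s\prod_{m\geq1}\frac{(1-q^my)^2(1-q^my^{-1})^2}{(1-q^m)^4},\qquad
A_N=\sum_{s\in\Z}\frac{q^{Ns^2+s}y^{2Ns+1}}{(1-q^sy)^2},\qquad W=\phi A_0.$$
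Here $\phi$ is the weak Jacobi form of weight $-2$ and index 1, and $A_0=\wp-E_2/12$ for the normalized Weierstrass function $\wp$. By a quasi-modular form we mean a homogeneous polynomial in $E_2$ with weakly holomorphic modular coefficients. The log canonical threshold of a fiber $S$ is the largest $\kappa$ for which $(X,\kappa S)$ is log canonical. It equals 1 exactly when $S$ is semi-log-canonical.

\begin{thm}\label{main}
Let $X\to M$ be an $L$-polarized K3 fibration whose fibers all have log canonical threshold greater than $2/3$. There is a quasi-modular form $\varphi$ of weight $11-\frac12\mathrm{rk}\,L$ for the Weil representation of $L$, such that (\ref{shape}) holds for every $\beta\in L^*$ with $\beta\cdot H>0$. It satisfies the holomorphic anomaly equation
$$\frac{\partial\varphi}{\partial E_2}=-\frac1{12}\sum_S(b_S-1)\,\Theta_S\!\left[W^{N_S}\right].$$
The sum runs over the Kulikov surfaces $S$ into which the singular fibers split (Theorem \ref{split}). Such an $S$ has $b_S$ components and $2N_S$ triple points, and $\Theta_S$ is the theta series of Definition \ref{theta}.
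\end{thm}\noindent
The fibers may be reducible and non-normal, with pinch points, cusps, degenerate cusps, or singularities which are not log canonical. No elliptic fibration is needed, and neither $\beta$ nor the monodromy need be primitive. After the reductions in \cite[\S3]{greer}, the main theorem of that paper is the case where $L$ is the hyperbolic plane $U$, $\beta$ is a section class, $b_S=2$, $N_S=0$, and $\Theta_S[1]=E_8$. We do not know whether the bound $2/3$ can be removed.

\section{Sketch of the argument}\noindent
A \emph{germ} is a proper map from a smooth threefold with trivial canonical bundle to a disk, with K3 fibers over $t\neq0$. The germ and its central fiber are called \emph{Kulikov} if that fiber is reduced and singular, with normal crossings. Components may meet themselves. To \emph{split} a germ is to replace it by a small $L$-polarized deformation and pass to the germs at the new singular fibers. The first step is an analogue of Moishezon's splitting of the fibers of an elliptic surface.

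\begin{thm}\label{split}
A projective germ with threshold greater than $2/3$ splits, in finitely many steps, into Kulikov germs and germs whose central fiber is a K3 surface with rational double points.
\end{thm}\noindent
The second step is the Noether-Lefschetz correspondence for these fibers. Let
$$h_N=\phi^NA_0^{N+1}-A_N=\left((N+1)(y+y^{-1})-2N\right)q+O(q^2)\qquad(N\geq1),$$
and $h_0=0$.

\begin{thm}\label{corr}
After splitting, (\ref{shape}) holds with
$$\varphi=\varphi^{\NL}+\sum_S\Theta_S[h_{N_S}],$$
where $\varphi^{\NL}$ is the completed Noether-Lefschetz series.
\end{thm}\noindent
We first find the correction for section classes on one model with primitive monodromy. Fourier-Mukai transforms then carry every other case to this one. A transform twisted by a Brauer class makes the monodromy primitive. Finally, the shadow of $A_N$ cancels that of $\varphi^{\NL}$. The use of derived equivalences to move curve counts follows Toda \cite{todak3}, and the function $W$ also occurs in the physics of M-strings \cite{hir}.

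\medskip\noindent
{\bf Conventions.} GW invariants can be computed with any tamed almost complex structure. A compact open part of the moduli space has its own contribution, which is the algebraic one when the structure is integrable \cite{litian}. The flop and conifold formulas \cite{lr}, the degeneration formula \cite{li}, and GV finiteness \cite{ip,diw} are stated for compact threefolds. We apply them to such parts, since their proofs involve only a neighborhood of the curves being counted.

Likewise we use wall-crossing \cite{js,bhall,todahall} for complexes and stable pairs with compact support on a quasi-projective Calabi-Yau threefold. The Calabi-Yau condition enters through Serre duality and the Behrend function identities, which hold in this setting by \cite{bd,bu}.

\section{Hodge Theory}\label{hodge}\noindent
We recall the following from \cite{fs,kn,ae}. The monodromy $T$ of a Kulikov germ $X$ with central fiber $S$ satisfies
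$$\log T(x)=(x\cdot\lambda)\delta-(x\cdot\delta)\lambda.$$
Here $\delta\in H^2(X_t,\Z)$ is primitive isotropic, $\lambda\in K=\delta^\perp/\delta$, and $\lambda^2=2N$ is the number of triple points. Let $k$ be the divisibility of $\lambda$.
\begin{itemize}
\item In Type II ($N=0$), $S$ is a chain of $k+1$ surfaces glued along an elliptic curve $G$. Put $\Lambda=\lambda^\perp/\Z(\lambda/k)$.
\item In Type III ($N>0$), $S$ has $N+2$ rational components, and $\pm\delta$ is the vanishing torus at any triple point. Put $G=\C^*$ and $\Lambda=\lambda^\perp\subset K$.
\end{itemize}
The lattice $\Lambda$ is the group of numerically Cartier classes on $S$, modulo the classes of the components. The Cartier classes form the kernel of the period point $\psi_S:\Lambda\to G$. If curves in nearby smooth fibers converge to a curve in $S$, then their class $v$ is monodromy invariant and $\psi_S(v)=1$.

The surface $S$ lies in an irreducible algebraic family of marked Kulikov surfaces with submersive period map. Any arc in the partial compactification of the period space which meets the boundary to order $k$ near $\psi_S$ is the period map of a Kulikov germ near $X$.

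\begin{lemma}\label{homology}
A class in $H_2(X,\Z)$ comes from $X_t$ if and only if it is orthogonal to the components of $S$. The classes of curves with this property lie in the group $A_S$, where $A_S=\Lambda$ in Type II and $A_S=K/\Z\lambda$ in Type III.
\end{lemma}
\begin{proof}
Such a class comes from $H_2(X\setminus S)$, which is $H_2(X_t)/(T-1)$ by the Wang sequence. The kernel of $H_2(X\setminus S)\to H_2(X)$ is generated by tubes over loops in the smooth locus of $S$. These span $J=\langle\delta,\lambda/k\rangle$ in Type II and $J=\Z\delta$ in Type III. Curves are orthogonal to $J$, which has weight less than 2.
\end{proof}\noindent
Modulo torsion $A_S=\Lambda^*$, and $\gamma^2$ will denote the square in $\Lambda^*$.

\begin{defn}\label{theta}
For $\gamma\in A_S$, let $\gamma_\perp$ be its projection to the orthogonal complement of $L$ in $\Lambda_\Q$. If $S$ has Type III and $h=\sum_{m\in\Z}h^{(m)}(q)\,q^{m^2/4N}y^m$, where $h^{(m)}$ depends only on $m$ modulo $2N$, set
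$$\Theta_S[h]=\sum_{\gamma\in A_S/L}h^{(\gamma\cdot\lambda)}(q)\,q^{-\gamma_\perp^2/2}\,e_{\gamma|_L}.$$
In Type II, use the same formula with $h^{(m)}=h$ a function of $q$ alone.
\end{defn}\noindent
By the theta decomposition, $\Theta_S$ takes Jacobi forms of weight $w$ and index $N$ to vector-valued modular forms of weight $w+9-\frac12\mathrm{rk}\,L$.

Call $S$ \emph{K\"ahler} if some numerically Cartier class is ample on every component. A K\"ahler form in this class extends to a closed form taming all nearby surfaces.

\begin{lemma}\label{dense}
Let $S$ be K\"ahler, with $G$ very general in Type II. There are an open cone $\mathcal C\subset\Lambda_\R$ and a finite set $F\subset\Lambda\setminus0$ with the following property. If a primitive sublattice $P$ meets $\mathcal C$ and misses $F$, then a very general $\psi$ with $\psi(P)=1$ is the period of a K\"ahler deformation of $S$ on which the classes of $P\cap\mathcal C$ have ample representatives.
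\end{lemma}
\begin{proof}
Shrink the algebraic family through $S$ so that finitely many classes spanning an open cone are ample on the components of each member. The periods still cover the complement of a hypersurface in $\mathrm{Hom}(\Lambda,G)$. This hypersurface contains finitely many maximal connected subgroups. Let $F$ contain a character vanishing on each.
\end{proof}

\section{Reductions}\noindent
In this section $X$ is any projective germ, with central fiber $S$, threshold $\kappa$, and volume form $\Omega$. Put $\omega=\Omega/dt$. Let $V^a$ be Deligne's lattice of sections of $R^2p_*\C\otimes\O$ whose Hodge norm is $O(|t|^a)$ up to powers of $\log|t|$. The quotient $V^a/V^{>a}$ is a generalized eigenspace of $T$, for the eigenvalue with exponent $a$. For $a\neq0$, the derivative $\partial_t$ is injective on it. Since
$$\int_X|t|^{-2s}|\Omega|^2=\int|t|^{-2s}\|\omega\|^2|dt|^2,$$
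we have $\omega\in V^{\kappa-1}\setminus V^{>\kappa-1}$.

\begin{lemma}\label{unip}
If $T$ is unipotent, then $S$ is smooth or Kulikov.
\end{lemma}
\begin{proof}
All exponents are integers, so $\kappa=1$ and $S$ is semi-log-canonical. Thus $S$ has normal crossings outside a finite set. The non-unipotent part of the nearby cycle sheaf is supported on this set. Its stalks are therefore summands of $H^*(X_t)$, and so they vanish. By A'Campo's theorem \cite{acampo}, the Milnor fiber at each singular point then has Euler characteristic 0.

This rules out isolated singularities. The other semi-log-canonical hypersurface points which are not normal crossings are $x^2+y^2z$, $xyz+x^a$, and $xyz+x^a+y^b$ \cite{liuroll}. Their Milnor fibers have Euler characteristics $2$, $a$, and $a+b$.
\end{proof}

\begin{lemma}\label{deform}
Let $\eta\in V^{>-1}\cap F^1$ be orthogonal to $L$. The germ has an $L$-polarized deformation, with parameter $\eps$, such that
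$$\partial_\eps\omega|_{\eps=0}\equiv\eta+\partial_t(g\omega)\pmod{V^{\kappa-1}}$$
for some holomorphic function $g$ on the punctured disk.
\end{lemma}
\begin{proof}
By Saito's decomposition theorem \cite{saito}, $Rp_*(\Omega_X^\bullet,F)$ is a direct sum of shifts of Hodge structures supported at the origin and of the filtered de Rham complexes of the minimal extensions of $R^0$, $R^2$, $R^4$. We draw two consequences.

First, $F^1$ of the minimal extension of $R^2$ contains $V^{>-1}\cap F^1$. So $\eta\,dt$ defines a class in $H^3(X,F^2\Omega^\bullet)$, represented by a closed 3-form $\xi$ of type $(3,0)+(2,1)$. Second, the map
\begin{equation}\label{inj}
H^4(X,F^2\Omega^\bullet)\to H^4(X,\C)
\end{equation}
is injective, because only the constant system $R^4$ and the Hodge structures at the origin contribute in degree 4.

We now argue as in the Bogomolov-Tian-Todorov theorem. A deformation of $(X,\Omega)$ is a closed decomposable 3-form. Start with $\Omega+\eps\xi$. Given a solution modulo $\eps^n$, lift it to a decomposable form $\Omega'$ modulo $\eps^{n+1}$. Then $d\Omega'=\eps^n\zeta$, where $\zeta$ is exact and of type $(3,1)+(2,2)$. By (\ref{inj}), $\zeta=d\xi'$ with $\xi'$ of type $(3,0)+(2,1)$. So $\Omega'-\eps^n\xi'$ is a solution modulo $\eps^{n+1}$.

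The function $t$ lifts, since $H^1(\O_X)=0$. The obstructions to lifting line bundles lie in $H^2(\O_X)$, a free module of rank one over the disk. They vanish to first order because $\eta\perp L$. At higher orders, adding $a(t)\,dt\wedge c_1(\ell')$ to $\xi'$ changes the obstruction for $\ell$ by $\pm(\ell\cdot\ell')a(t)$. As $L$ is nondegenerate, all the obstructions can be removed.

Over the punctured disk, the class of $\xi$ is $\partial_\eps\omega\,dt$ modulo derivatives of sections of $F^2$. This gives the formula. Finally, the formal deformation is a map $\gamma(t)+\eps\gamma'(t,\eps)$ to the versal base of the polarized surface $S$. By Artin approximation, we can replace $\gamma'$ by a convergent solution which agrees with it to high order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Suppose that $S$ is neither Kulikov nor a K3 surface with rational double points. We claim:
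\begin{itemize}
\item[(a)] $\partial_t\omega\notin V^{>-1}$;
\item[(b)] some $\eta\in V^{>-1}\cap F^1$, orthogonal to $L$, does not lie in $V^{\kappa-1}$.
\end{itemize}

Let $\kappa=1$. If (a) fails, the limit of $\omega$ is monodromy invariant, so $\|\omega\|$ is bounded. By Fatou's lemma $\int_S|\omega|^2<\infty$, and $S$ has only rational double points. For (b), $T$ is not unipotent by Lemma \ref{unip}. Its non-unipotent part has type $(1,1)$, and it provides $\eta$.

Let $2/3<\kappa<1$. Then (a) is clear. Suppose that (b) fails. The only exponent in $(0,\kappa)$ is then $1-\kappa$, which carries $F^0/F^1$, and it has multiplicity one. Every root of unity other than 1 has a Galois conjugate with exponent at most $1/2$. Hence the eigenvalues different from 1 are just $e^{\pm2\pi i\kappa}$, and they have order 4 or 6. The unipotent part has type $(1,1)$, so $T$ acts trivially on it. Its orthogonal complement is an even definite lattice of rank 2, and $T$ acts trivially on its discriminant group. The discriminant is therefore at most $\det(T-1)\leq2$, which is impossible. This proves the claim.

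Apply Lemma \ref{deform} to $\eta$, and suppose that the nearby germs have only one singular fiber. After a change of coordinate it lies over $t=0$. The lattices $V^a$ then extend over the $\eps$-disk and are preserved by $\partial_\eps$. The threshold is constant, as it is the exponent in $(0,1]$ carrying $F^2$. Thus $\partial_\eps\omega\in V^{\kappa-1}$, and $\partial_t(g\omega)\in V^{>-1}$. By (a), $g$ is holomorphic and vanishes at 0. But then $\partial_t(g\omega)\in V^{\kappa-1}$, contradicting (b).

So the germ splits into at least two singular fibers. Their thresholds are at least $\kappa$, by semicontinuity. To see that the process stops, choose a function on the versal base which vanishes at all singular surfaces, but not along our arc. By openness of versality, all later germs are arcs in this base. The order of vanishing of the function drops at each splitting.
\end{proof}\noindent
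The deformed germs need not extend over $M$. We therefore glue each one to the original family by a $C^\infty$ interpolation of classifying maps over an annulus. This gives a $C^\infty$ family of $L$-polarized surfaces which is holomorphic near its singular fibers. Its total space is $X$ with a nearby almost complex structure, so the $n_\beta$ are unchanged. From now on $X\to M$ is such a family, with fibers as in Theorem \ref{split}.

\section{Completed Noether-Lefschetz Numbers}\noindent
The period map extends to a map from $M$ to a toroidal compactification of the period space of $L^\perp$. We choose a fan containing the rays of the vectors $\lambda$. Let $\ov\NL_{n,\mu}$ be the closure of the sum of the divisors $v^\perp$, over the classes $v\in H^2(X_t,\Z)/L$ with $v|_L\equiv\mu$ and $v_\perp^2=-2n$. With $\mathbb E$ the Hodge bundle, put
$$\varphi^{\NL}=-\deg(\mathbb E)\,e_0+\sum_{n>0,\ \mu}\left(M\cdot\ov\NL_{n,\mu}\right)q^ne_\mu.$$

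Let $S$ be a K\"ahler Kulikov surface, and let $\gamma\in A_S$ be non-torsion. In a germ near $S$ with very general period, all curves in classes dividing $\pm\gamma$ lie in the central fiber. So the germ has GV invariants $n_{\pm\gamma}$, and we set
$$c_S(\gamma)=n_\gamma+n_{-\gamma}.$$
The periods to be avoided form a divisor. Hence $c_S(\gamma)$ is well defined, and it is constant in connected families of K\"ahler Kulikov surfaces.

\begin{prop}\label{local}
We have
$$n_\beta=\left[\varphi^{\NL}_\beta/\Delta\right]_{\beta^2/2}+\sum_S\ \sum_{\gamma\in A_S,\ \gamma|_L=\beta}c_S(\gamma).$$
\end{prop}
\begin{proof}
Perturb the family among unpolarized surfaces, holomorphically near the singular fibers, and keeping the Kulikov germs Kulikov. For a generic perturbation, the other singular fibers are nodal and contain no curves. The smooth fibers containing a curve of bounded degree are transverse intersections with divisors $v^\perp$. Each contributes the reduced invariant of $v$, with the sign of the intersection \cite{mp}. In GV form this invariant is $[1/\Delta]_{v^2/2}$, for all $v$ \cite{kmps}.

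The intersections are the zeros of the sections $v\cdot\omega$ of $\mathbb E^\vee$. Near a Kulikov fiber these sections extend as $\log\psi(v)$, which is also the local equation of $\ov\NL$. So the signed count is $M\cdot\ov\NL$ for $v\notin L$, and it is $-\deg\mathbb E$ for $v\in L$. The Kulikov fibers contribute $c_S$ by definition.
\end{proof}\noindent
The same proof applies to a family over a disk with no curves of the given class over the boundary.

\begin{prop}\label{isom}
Let $S$ and $S'$ be K\"ahler, and let $g:K\to K'$ be an isometry with $g\lambda=\lambda'$. Then $c_{S'}(g\gamma)=c_S(\gamma)$.
\end{prop}
\begin{proof}
Lift the induced map $A_S\to A_{S'}$ to an isometry of the K3 lattices which commutes with monodromy. In Type II, first deform so that $G\simeq G'$ is very general, and choose the lift to respect this isomorphism. Since $c_S(-\gamma)=c_S(\gamma)$, we may change the sign of the lift so that it preserves the positive cones. We now identify the two lattices.

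In the notation of Lemma \ref{dense}, choose generic $H\in\mathcal C$ and $H'\in\mathcal C'$. The primitive lattice $P$ which they span misses $F$, $F'$, the multiples of $\gamma$, and the finitely many roots whose walls meet the segment from $H$ to $H'$. Deform both surfaces to the same period with kernel $P$, and smooth them along the same $P$-polarized arc.

By the Torelli theorem, the two projective germs are isomorphic over the punctured disk. They are therefore related by flops \cite{kollar}. A flop preserves $n_\gamma$ if $\gamma$ is not contracted, and exchanges $n_\gamma$ with $n_{-\gamma}$ if it is \cite{lr}.
\end{proof}

\section{Section Classes}\label{sections}\noindent
Fix a general rational elliptic surface $R\to\P^1$ with a nodal fiber over $u=0$, and two disjoint sections $\sigma_1,\sigma_2$. For $N\geq0$ and small $\eps\neq0$, let $B$ be the minimal resolution of the conic bundle $xx'=\eps t^{N+1}$. Its central fiber is a chain $C_0,\dots,C_{N+1}$. Map $B$ to $\P^1$ by $u=x+x'+t+\eta$, and set
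$$X_\eta=R\times_{\P^1}B.$$
The central fiber has a copy of $R$ at each end. Let $f$ be the class of an elliptic fiber. Let $\gamma_0$ be the sum of $\sigma_1$ over $C_0$, of $\sigma_2$ over $C_{N+1}$, and of constant sections over the other $C_j$. Then $\gamma_0^2=-2$ and $\gamma_0\cdot f=1$. The complements of $\langle\sigma_i,f\rangle$ in the two copies of $H^2(R)$ give a lattice $(-E_8)^2$. A curve orthogonal to this lattice which has degree one over the chain contains $\sigma_1$ and $\sigma_2$.

For small $\eta\neq0$, $X_\eta$ is a Type II germ with $k=N+1$. Its central fiber contains no connected rational curve joining $\sigma_1$ to $\sigma_2$, since they meet the elliptic double curve at different points. Hence
\begin{equation}\label{typeII}
c_S(\gamma_0+nf)=0\quad\text{in Type II, for every }k\text{ and }n.
\end{equation}

Now let $\eta=0$ and $N\geq1$. The divisor of zeros of $u$ on $B$ is a reduced chain $D_0,\dots,D_{N+1}$. Here $D_j=C_j$ for $1\leq j\leq N$, and the two ends are sections. The threefold $X_0$ has a node over each of the $N+1$ nodes of this chain.

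Let $Y$ be the part of $R$ over a small disk around $u=0$. Its universal cover $\wt Y$ contains a chain of $(-2)$-curves $E_i$, $i\in\Z$. On the induced cover put $P_{j,i}=D_j\times E_i$. Let $X$ be the small resolution of $X_0$ in which $P_{j,i}$ meets $P_{j+1,i+1}$. It is a Kulikov germ, and its central fiber $S$ has $2N$ triple points: two over each inner node of the chain $C_\bullet$, and one over each outer node.

The line bundle
$$\mathcal M=\O\Big(-\sum ij\,P_{j,i}\Big)$$
on the cover has degree 1 on each exceptional curve $e$. A generator of the deck group changes it by $\pm\sum jD_j$, which has degree 0 on $C_1,\dots,C_N$. So $\mathcal M$, extended by zero on the two copies of $R$, defines a numerically Cartier class $\nu$ on $S$. In particular $S$ is K\"ahler. The class $\nu$ is primitive and orthogonal to $\langle\gamma_0,f\rangle\oplus(-E_8)^2$. Define $h$ by
$$\sum_{n,m}c_S(\gamma_{n,m})\,q^ny^m=\frac q\Delta\,h,\qquad\gamma_{n,m}=\gamma_0+nf+me,$$
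and put $G_N=h+A_N$. We have $h=O(q)$, because the image in $R$ of a curve of class $\gamma_{n,m}$ is a connected cycle of class $\sigma_1+\sigma_2+nf$.

Let $Z_N$ be the generating series of the invariants of the classes $\gamma_{n,m}$ over a whole disk $|t|<r$. For each $n$, we first take $r$ small and then $\eps$ small.

\begin{lemma}\label{count}
The vector $\lambda$ is primitive, and $Z_N=\frac q\Delta(G_N-\s^{-1})$. Moreover $G_N(qy)=q^{-N}y^{-2N}G_N(y)$, and $G_N-A_0$ vanishes at $y=1$.
\end{lemma}
\begin{proof}
The fibers of $X_\eta$ depend only on the two zeros $x=x_1,x_2$ of $u$. The axes $x_i=0$ are Type II degenerations. Their vectors $\lambda_i$ are isotropic and orthogonal to $\langle\gamma_0,f\rangle\oplus(-E_8)^2$. For $\eta=0$ we have $x_1=t$ and $x_2=\eps t^N$ up to units, so $\lambda=\lambda_1+N\lambda_2$. From $\lambda^2=2N$ we get $\lambda_1\cdot\lambda_2=1$. Thus $\lambda$ is primitive and $\nu=\pm(\lambda_1-N\lambda_2)$.

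Apply Proposition \ref{isom} to the Eichler transformation defined by $f$ and $\nu$, which takes $\gamma_{n,m}$ to $\gamma_{n+m+N,m+2N}$. This gives the functional equation for $h$, and $A_N$ satisfies it too. Since $h=O(q)$, it follows that each power of $q$ in $h$ has a Laurent polynomial as coefficient.

The class $v=\gamma_0+nf+b\lambda_1+a\lambda_2$ has $v^2/2=n-1+ab$. It has an algebraic lift exactly where $x_1^ax_2^b$ equals a certain unit. For $a=b=0$ this never happens, since $\sigma_1$ and $\sigma_2$ are disjoint. Put $l=a+Nb$ and $s=-b$. The equation reads $t^l=\eps^s\cdot\text{unit}$. It has $|l|$ solutions in our disk if $ls>0$, and none otherwise. By Proposition \ref{local}, the smooth fibers contribute $q/\Delta$ times
$$\sum_{ls>0}|l|\,q^{Ns^2+sl}y^{l+2Ns}=A_N-\s^{-1}.$$

By the conifold formula \cite{lr}, $Z_N(q,1)$ is the corresponding series for the smoothing $X_\eta$. By (\ref{typeII}), this consists of Noether-Lefschetz terms only. They can be computed at $\eps=\eta=0$, that is, on the axis $x_2=0$. The divisor of $v$ meets this axis with multiplicity $|a|$ if $ab<0$, and misses it otherwise. The sum $\sum_{ab<0}|a|q^{|ab|}$ is the value of $A_0-\s^{-1}$ at $y=1$.
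\end{proof}

\begin{lemma}\label{factor}
There are series $\Phi,\Psi\in\Q((y))[[q]]$, independent of $N$, such that
$$\s\,G_N=\Psi^2\Phi^{N-1}.$$
For some constant $C$, every monomial $q^ny^m$ in $\Psi$ has $m\geq-n-C$.
\end{lemma}
\begin{proof}
Put $\eps=\eps_0^N$. The surface $B$ is glued from charts $a_jb_j=t$, for $0\leq j\leq N$, by $b_{j-1}^{-1}a_j^{-1}=\eps_0$. Here $x=a_0$ and $x'=b_N$. At $\eps_0=0$ the curves $C_1,\dots,C_N$ break, and $B$ becomes a chain of $N+1$ ruled surfaces. The function $u$ is $x+t$ on the first, $x'+t$ on the last, and $t$ on the others. The nodes of $X_0$ stay away from the breaks. So $X$ degenerates to a chain of two end pieces and $N-1$ isomorphic inner pieces, glued along copies of $Y$. The bundle $\mathcal M$ extends over the cover of this family.

The class $e$ dies in the limit, so we keep track of $m$ by hand. The part of a rational curve lying over $Y$ lifts to the cover. Near $C_0$ and $C_{N+1}$, the divisor $\sum ijP_{j,i}$ is that of a power of the Tate coordinate. Hence $\mathcal M$ extends to a line bundle on the whole domain, and $m$ is its degree. The pair $(n,m)$ is locally constant, and it bounds the multiplicities of the exceptional curves. It therefore cuts out an open and closed substack which is proper over the $(t,\eps_0)$-space. We apply the degeneration formula \cite{li} to this substack. All contact orders are 1, so the formula composes the evaluation cycles of the pieces.

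We compute these cycles on $\wt Y$, summing over all lifts with weight $q^ny^m$. A generator of the deck group preserves $m$ on an inner piece, and shifts it by $1$ and $-1$ on the two ends.

For $t\neq0$, the only curves in an inner piece are the constant sections. Its cycle is therefore
$$\text{diagonal}+\sum_{i,i'}\alpha_{i-i'}\,E_i\times E_{i'}$$
for some series $\alpha_i$. These are the same for all inner pieces, because shifting $j$ changes $\mathcal M$ by a principal divisor.

For $t\neq0$, the fiber of the first piece is $R$, where the classes $\sigma_1+nf$ have generating series $(q/\Delta)^{1/2}$ \cite{bl}. So its cycle is
$$(q/\Delta)^{1/2}\sum_iy^{\pm i}\left(\sigma_1^{(i)}+\ell\,E_i\right)$$
for some series $\ell$, where $\sigma_1^{(i)}$ is the lift of $\sigma_1$ meeting $E_i$. The involution $z\mapsto\sigma_1+\sigma_2-z$ of $R$ identifies the two end pieces and reverses the chain $E_\bullet$. So the last piece has the same cycle, with $\sigma_2$ and $y^{\mp i}$.

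We have $E_0\cdot\sum y^{\pm i}E_i=\s$. Put $\Psi=1+\s\ell$ and $\Phi=1+\s\sum\alpha_iy^{\pm i}$. Apart from the factor $(q/\Delta)^{1/2}$, the first cycle has degree $\Psi$ on $E_0$. Each inner piece multiplies this degree by $\Phi$ and leaves the horizontal part unchanged. Pairing with the last cycle modulo the deck group, and using $\sigma_1\cap\sigma_2=\emptyset$, we obtain
$$Z_N=\frac q\Delta\cdot\frac{\Psi^2\Phi^{N-1}-1}{\s}.$$

For the bound, consider a curve in the first piece which ends on $E_0$. Its vertical components have $(n,m)=(1,0)$, $(0,1)$ or $(1,-1)$. Its horizontal component in $P_{1,i}$ is equivalent to an effective sum of these and a boundary section with $n=0$ and $m=\pm i+O(1)$. To reach $E_0$, the curve needs at least $|i|-1$ components of type $(1,0)$. Hence $m\geq-n-C$.
\end{proof}

\begin{prop}\label{model}
We have $h=h_N$. That is, $c_S(\gamma)=\big[h_N^{(\gamma\cdot\lambda)}/\Delta\big]_{\gamma^2/2}$ for $\gamma=\gamma_{n,m}$.
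\end{prop}
\begin{proof}
We work over the completed algebraic closure of $\C((q))$. By Lemma \ref{count}, $G_N$ is a meromorphic section of a line bundle on the Tate curve, with a double pole at $y=1$ and no other pole. Thus $\Phi=G_2/G_1$ is meromorphic. Since $G_N=G_1\Phi^{N-1}$ for all $N$, it has no poles. Also $\Phi=1+O((y-1)^3)$, by the last statement of Lemma \ref{count}. The same is true of $W$. So $(\Phi-W)/\phi$ is an elliptic function without poles which vanishes at $y=1$, and $\Phi=W$.

Likewise $(G_1-WA_0)/\phi$ has at most a simple pole, so it is constant. Write
$$G_1=\phi\,(A_0-c)(A_0+c).$$
We have $|c|<1$ because $h=O(q)$. Suppose that $c\neq0$. The critical values of $A_0$ of absolute value less than 1 are
$$A_0(\pm q^{1/2})=\pm2q^{1/2}+4q+\cdots,$$
and their sum is not zero. So one of $\pm c$ is not a critical value, and $G_1$ has a simple zero. Since $|A_0|\geq1$ on $|y|=1$, we may take this zero in the annulus $|q|<|y|<1$. But $\Psi$ converges on this annulus by Lemma \ref{factor}, and $\s G_1=\Psi^2$. This is a contradiction. Hence $c=0$ and $G_N=\phi^NA_0^{N+1}$.
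\end{proof}

\section{Fourier-Mukai Transforms}\noindent
In this section $X$ is a Kulikov germ which is projective over an affine algebraic curve, and $\alpha$ is a Brauer class on $X$. Let $\mathcal D$ be the derived category of $\alpha$-twisted sheaves supported on $S$. We grade its objects by compactly supported topological K-theory.

Generalized Donaldson-Thomas invariants \cite{js} are defined using the Behrend function of the stack of all compactly supported objects, integrated over those in $\mathcal D$. A class $v$ pushed forward from $X_t$ lies in the kernel of the Euler form. Every term in the wall-crossing formula for $v$ has a factor $\chi(v',v-v')=0$, so \emph{the invariant of $v$ does not jump}. If $v$ has rank 0, let $\DT(v)$ be the invariant of one-dimensional sheaves of class $\pm v$, whichever has positive degree.

\begin{lemma}\label{katz}
Let $v$ have rank 0 and curve class $\gamma\in A_S$. Suppose that no multiple of $\gamma$ is Cartier on $S$, and that the generic fiber has Picard rank at least 2. Then $\DT(v)=c_S(\gamma)$ in each of two cases:
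\begin{itemize}
\item[(a)] $\alpha=0$ and $\chi(v)=1$;
\item[(b)] $\gamma$ is primitive modulo torsion.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\gamma$ has positive degree and, in (a), that $\chi(v)=\pm1$. In case (a), $\DT(v)$ is the virtual degree of a proper moduli space of stable sheaves, so it is deformation invariant. Choose a primitive ample class $H$ with $H^2>H\cdot\gamma$, and deform so that $\ker\psi_S=\Z H$. After shrinking the base, all curves of degree at most $H\cdot\gamma$ lie in $S$.

In these degrees, the GW and stable pair series agree by Pardon's theorem \cite{pardon}. They have the GV form, with finitely many genera in each class \cite{ip,diw}. By \cite[Theorem 6.4]{todasurvey} and \cite{bhall}, this form implies that the invariant of sheaves with $\chi=\pm1$ is the genus 0 GV invariant.

In case (b), write $\DT(v)$ as an Euler characteristic integral of local invariants over the space of 1-cycles $z$. These are independent of the stability condition, since the Euler form vanishes on one-dimensional sheaves. On the formal neighborhood of $z$, the class $\alpha$ is trivial. There is also a line bundle of degree 1 on $z$, because its multiplicities are coprime. So each local invariant equals the untwisted one with $\chi=1$, and (a) applies.
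\end{proof}

Fix an ample class $H$ and a twisted vector bundle $\mathcal G$. For a sheaf $F\in\mathcal D$, write
$$\chi(\mathcal G,F(nH))=\tfrac12\rho n^2+dn+\chi,\qquad\mu=d/\rho.$$
We also allow $d$ to be modified by a linear function of the ranks on the components. Let $\Gamma$ be the Grothendieck group of $\mathcal D$ modulo numerical equivalence with perfect complexes on $X$, and fix a norm on $\Gamma_\R/\R\,\pt$.

\begin{lemma}\label{bog}
There are constants $C,\eps>0$ such that every $\mu$-stable two-dimensional sheaf $F\in\mathcal D$ satisfies $\rho\chi+\eps\|F\|^2\leq C(\rho^2+d^2)$.
\end{lemma}
\begin{proof}
By stability, $F$ is an $\O_S$-module. Take a finite map $S\to\P^2$ given by a multiple of $H$. For a line bundle $D$, let $F'$ be the direct image of $\mathcal Hom(\mathcal G,F)\otimes D^n$. It is a module over a fixed locally free algebra. So its maximal destabilizing subsheaf generates a submodule of slope at least $\mu_{\max}(F')-C$. By the stability of $F$ and the dual argument, all Harder-Narasimhan slopes of $F'$ are $O(1+|n|+|\mu|)$. Bogomolov's inequality on $\P^2$ gives
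$$\chi(F\otimes D^n)\leq C\rho\,(1+n^2+\mu^2).$$
Take $n$ close to a small multiple of $D\cdot\ch_2(F)/\rho$, and let $D$ run over a basis.
\end{proof}\noindent
With this inequality in place of Bogomolov's, the construction of stability conditions on a surface \cite{bk3}, \cite[\S6]{ms} applies to $\mathcal D$. For $a\gg0$, the function $Z=-\chi+a\rho+id$ on the heart tilted at $\mu=0$ is a stability condition with the support property on $\Gamma$. All points are stable in it. So are the Gieseker stable sheaves of any given class with $d>0$, once $a$ is large enough.

Call a stability condition \emph{geometric} if it has a rational central charge on $\Gamma$, it has the support property, and all points are stable of the same phase. Stability of the points is an open condition.

\begin{lemma}\label{ray}
Let $v$ be a class of rank 0 pushed forward from $X_t$. Let $\sigma$ be geometric, with $Z(v)\notin\R Z(\pt)$. Then the $\sigma$-semistable objects of class $\pm v$ form a bounded family up to shift, and their invariant is $\DT(v)$.
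\end{lemma}
\begin{proof}
Normalize so that points have phase 1, and so that $d=\mathrm{Im}\,Z$ is positive on $v$. We argue as in \cite[\S10]{bk3}. A stable object $E$ of the heart, other than a point, has $\mathrm{Ext}^i(E,\O_x)=0$ unless $0\leq i\leq2$. So it is locally a complex of vector bundles in degrees $[-2,0]$. Being torsion, it has cohomology only in degrees $-1$ and $0$, and $H^{-1}(E)$ is pure of dimension two.

It follows that $d$ is non-negative on curves. By openness, it is given on curves by an ample class. We use this class to define $\rho$, and put $\mu=d/\rho$. The heart is then the tilt at $\mu=0$. In particular $\mathrm{Re}\,Z>0$ on $\mu$-stable sheaves of slope 0.

Apply this to $Z-\eps\rho-ib\rho$ for rational $|b|\leq\eps\ll1$. We find $\mathrm{Re}\,Z>\eps\rho$ on $\mu$-stable sheaves with $|\mu|\leq\eps$. Those with $|\mu|>\eps$ and $|d|\leq d(v)$ have bounded $\rho$, so $\mathrm{Re}\,Z\geq-C$ on them by Lemma \ref{bog}.

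For $a\geq0$, consider the central charge $Z+a\rho$ on the same heart. Put $\theta_a=\mathrm{Re}\,Z+a\rho-sd$, with $s$ chosen so that $\theta_a(v)=0$. An object with $\theta_a=0$ is semistable when $\theta_a\geq0$ on all its subobjects. Since $d$ takes discrete values, we have
\begin{equation}\label{est}
\theta_a(F)\geq(a+\eps)\rho(F)-C
\end{equation}
for each pure two-dimensional $F$ whose $\mu$-stable factors satisfy $\sum|d|\leq d(v)$.

Let $E$ be semistable for some $a$, with $\theta_a(E)=0$ and $d(E)\leq d(v)$. Both $H^{-1}(E)$ and the maximal pure two-dimensional quotient of $H^0(E)$ have $\theta_a\leq0$. By (\ref{est}), $(a+\eps)\rho$ and $\theta_a$ are bounded on them. By Lemma \ref{bog} and \cite{simpson}, they lie in bounded families. The remaining subsheaf of $H^0(E)$ has dimension at most one, and bounded $d$ and $\theta_a$. Moreover $\theta_a$ is bounded above on its quotients, so it lies in a bounded family too.

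These bounds are uniform in $a$, so there are finitely many walls. For $a\gg0$, (\ref{est}) forces $E$ to be a one-dimensional sheaf. It also shows that such a sheaf can only be destabilized by a subsheaf. So the invariant is $\DT(v)$ for $a\gg0$, and hence for $a=0$.
\end{proof}

We use two Brauer classes. The first is $\alpha=0$, for which we put $\wt\lambda=\lambda$. The second is defined in Type III. Choose $x\in\delta^\perp$ with $x\cdot\lambda=k$. Modulo $k$, it vanishes on $\delta$ and $\lambda$. By the proof of Lemma \ref{homology} it extends to $H^2(S,\Z/k)$, and so it gives a Brauer class $\alpha$ over an \'etale neighborhood of $t=0$.

The B-field $x/k$ identifies the twisted K-theory of $X_t$ with the Mukai lattice. Since $(T-1)(x/k)=\delta$, the monodromy on it is $T$ followed by multiplication by $e^{\pm\delta}$. This has the form given in Section \ref{hodge}, with the \emph{primitive} vector
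$$\wt\lambda=\lambda\pm\pt\in K\oplus U$$
in place of $\lambda$. In both cases, define $\wt\Lambda$ from $(K\oplus U,\wt\lambda)$ as $\Lambda$ was defined from $(K,\lambda)$.

Every class in $\wt\Lambda$ extends to the twisted topological K-theory of $X$. For rank 0 this follows from the proof of Lemma \ref{homology}. In the twisted case all ranks in $\wt\Lambda$ are divisible by $k$. Rank $k$ occurs on $X$ by the Atiyah-Hirzebruch spectral sequence, since $k\alpha=0$ and $H^5(S)=0$.

\begin{prop}\label{fm}
Let $S$ be K\"ahler. Let $v\in K\oplus U$ have rank 0 and non-torsion curve class $\gamma\in A_S$, and suppose that it satisfies (a) or (b) of Lemma \ref{katz}. Let $U'\subset\wt\Lambda$ be a hyperbolic plane orthogonal to $v$. Then there is a projective Kulikov surface $S'$ with $(K',\lambda')\simeq(U'^\perp,\wt\lambda)$ and $c_{S'}(v)=c_S(\gamma)$.
\end{prop}
\begin{proof}
Let $w,w^*$ be an isotropic basis of $U'$. Their twisted first Chern classes lie in $\Lambda$. Let $P$ be the primitive lattice spanned by these and a generic $H\in\mathcal C$. We may move $U'$ by the stabilizer of $v$, which is Zariski dense in the corresponding algebraic group. So we may assume that $w$ has positive rank, and that $P$ misses $F$ and the multiples of $\gamma$. By Lemma \ref{dense}, we can deform $S$ to the central fiber of an algebraic $P$-polarized germ $X$ with $\ker\psi_S=P$. Then $w$ and $w^*$ have Hodge lifts on every $X_t$.

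Choose $\mathcal G$ generic. A strictly semistable sheaf of class $w$ would then have a subsheaf numerically equal to $cw$ with $0<c<1$. This is impossible, because its pairing with $w^*$ is an integer.

Let $X'$ be the component of the relative moduli space of stable sheaves of class $w$ which dominates the base. Its general fiber is a K3 surface with $H^2=w^\perp/w$ \cite{yoshioka}. By the theorem of Bridgeland and Maciocia \cite{bm}, $X'$ is smooth, and the universal sheaf gives an equivalence
$$D^b(X,\alpha)\simeq D^b(X',\alpha')$$
for some $\alpha'$. Their proof is local on the base and is unaffected by twisting. Thus $X'$ is a projective germ with unipotent monodromy. It is Kulikov by Lemma \ref{unip}, and it has the stated lattice.

Choose a geometric $\sigma$ on $X$ for which the sheaves parametrized by $S'$ are stable. Perturb it so that $Z(v)$ is parallel to neither $Z(\pt)$ nor $Z(w)$. The image of $\sigma$ on $X'$ is geometric too. The image of $v$ has rank $0$ because $v\cdot w=0$. Its curve class is primitive because $v$ is primitive in $\wt\Lambda^*$ and orthogonal to $U'$. No multiple of this class is Cartier, since the equivalence preserves limiting Hodge structures.

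By Lemma \ref{ray} on both sides, $\DT_X(v)=\DT_{X'}(v)$. Lemma \ref{katz} finishes the proof.
\end{proof}

\begin{thm}\label{closed}
Let $S$ be a K\"ahler Kulikov surface and let $\gamma\in A_S$ be non-torsion. In Type II, $c_S(\gamma)=0$. In Type III, for any $k$,
$$c_S(\gamma)=\big[h_N^{(\gamma\cdot\lambda)}/\Delta\big]_{\gamma^2/2}.$$
\end{thm}
\begin{proof}
The lattice $\wt\Lambda$ contains $U\oplus U$. By Eichler's criterion, a primitive vector of $\wt\Lambda^*$ is determined by its square and its coset modulo $\wt\Lambda$, up to isometries which act trivially on the discriminant group. Proposition \ref{fm} preserves $N$, $\gamma^2$, and $\gamma\cdot\lambda$ modulo $2N$.

First take $\alpha=0$ and $v=(0,\gamma,1)$. In Type II, or in Type III with $k=1$, the section classes of Section \ref{sections} realize every possible square and coset. So we can choose $U'$ such that $(U'^\perp,\wt\lambda,v)$ is isomorphic to the lattice of the model with a section class. The result follows from Propositions \ref{fm} and \ref{isom}, together with (\ref{typeII}) and Proposition \ref{model}.

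In Type III with $k>1$, Eichler's criterion still provides a plane $U'\perp v$. So Proposition \ref{fm} reduces us to the case where $\gamma$ is primitive. Now take the second Brauer class, and any $v$ of rank 0 lifting $\gamma$. As $\wt\lambda$ is primitive, Proposition \ref{fm} reduces us to the case $k=1$.
\end{proof}

\section{Proof of Main Theorem}\noindent
Theorem \ref{corr} follows from Proposition \ref{local} and Theorem \ref{closed}, since $\gamma^2=\beta^2+\gamma_\perp^2$. It remains to show that its series $\varphi$ is quasi-modular. For $q=e^{2\pi i\tau}$ and $\tau_2=\mathrm{Im}\,\tau$, define $R_N$ by its theta components
$$R_N^{(\mu)}=\frac{\sqrt N}{4\pi\sqrt{\tau_2}}\sum_{m\equiv\mu\ (2N)}q^{-m^2/4N}\int_1^\infty u^{-3/2}e^{-\pi\tau_2m^2u/N}\,du.$$
We use two known results.

\begin{thm}\label{known}
{\rm(a)} \cite[Theorem 1.2]{egt}, \cite{garcia} The function
$$\varphi^{\NL}+\sum_{S\ \mathrm{Type\ II}}\frac{k_S}{12}\,\Theta_S[E_2]+\sum_{S\ \mathrm{Type\ III}}\Theta_S[R_{N_S}]$$
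transforms as a modular form of weight $11-\frac12\mathrm{rk}\,L$.

{\rm(b)} \cite[\S8]{dmz} The function $A_N+R_N$ transforms as a Jacobi form of weight 2 and index $N$.
\end{thm}\noindent
Part (a) is obtained by pairing a cohomology-valued series with the class of $M$, so it applies to our $C^\infty$ family. The curve $M$ meets the boundary divisor of $S$ with multiplicity $k_S$. In Type III this factor is contained in $\Theta_S[R_N]$, which is homogeneous of degree one in $\lambda$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $A_0=\wp-E_2/12$, we have
$$h_N=\left(\phi^N\wp^{N+1}-A_N\right)+\sum_{i=1}^{N+1}\binom{N+1}{i}\left(-\frac{E_2}{12}\right)^i\phi^N\wp^{N+1-i}.$$
For $i\geq1$, the function $\phi^N\wp^{N+1-i}$ is a weak Jacobi form of weight $2-2i$ and index $N$. The first bracket has no poles in $y$. By Theorem \ref{known}(b), it transforms as a Jacobi form after we subtract $R_N$. This cancels the non-holomorphic terms in Theorem \ref{known}(a). Hence
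$$\varphi^{\NL}+\sum_{\mathrm{Type\ II}}\frac{k_S}{12}\,\Theta_S[E_2]+\sum_{\mathrm{Type\ III}}\Theta_S\!\left[\phi^{N_S}\wp^{N_S+1}-A_{N_S}\right]$$
is a weakly holomorphic modular form, and $\varphi$ is quasi-modular. Differentiating the remaining terms gives
$$\frac{\partial\varphi}{\partial E_2}=-\sum_{\mathrm{Type\ II}}\frac{k_S}{12}\,\Theta_S[1]-\sum_{\mathrm{Type\ III}}\frac{N_S+1}{12}\,\Theta_S\!\left[W^{N_S}\right].$$
Finally, $b_S-1$ equals $k_S$ in Type II and $N_S+1$ in Type III.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acampo} N.~A'Campo. Le nombre de Lefschetz d'une monodromie. {\em Indag. Math.}, 35, 1973.

\bibitem{ae} V.~Alexeev and P.~Engel. Compact moduli of K3 surfaces. {\em Ann. of Math.}, 198, 2023.

\bibitem{bd} C.~Brav and T.~Dyckerhoff. Relative Calabi-Yau structures II. {\em Selecta Math.}, 27, 2021.

\bibitem{bk3} T.~Bridgeland. Stability conditions on K3 surfaces. {\em Duke Math. J.}, 141, 2008.

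\bibitem{bhall} T.~Bridgeland. Hall algebras and curve-counting invariants. {\em J. Amer. Math. Soc.}, 24, 2011.

\bibitem{bm} T.~Bridgeland and A.~Maciocia. Fourier-Mukai transforms for K3 and elliptic fibrations. {\em J. Algebraic Geom.}, 11, 2002.

\bibitem{bl} J.~Bryan and N.~Leung. The enumerative geometry of K3 surfaces and modular forms. {\em J. Amer. Math. Soc.}, 13, 2000.

\bibitem{bu} C.~Bu. A motivic integral identity for $(-1)$-shifted symplectic stacks. Preprint, 2024.

\bibitem{dmz} A.~Dabholkar, S.~Murthy, and D.~Zagier. Quantum black holes, wall crossing, and mock modular forms. arXiv:1208.4074.

\bibitem{diw} A.~Doan, E.~Ionel, and T.~Walpuski. The Gopakumar-Vafa finiteness conjecture. arXiv:2103.08221.

\bibitem{dps} C.~Doran, B.~Pioline, and T.~Schimannek. Enumerative geometry and modularity in two-modulus K3-fibered Calabi-Yau threefolds. arXiv:2408.02994.

\bibitem{egt} P.~Engel, F.~Greer, and S.~Tayou. Mixed mock modularity of special divisors. arXiv:2301.05982.

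\bibitem{fs} R.~Friedman and F.~Scattone. Type III degenerations of K3 surfaces. {\em Invent. Math.}, 83, 1986.

\bibitem{garcia} L.~Garc\'ia. Kudla-Millson forms and one-variable degenerations of Hodge structure. arXiv:2301.08733.

\bibitem{greer} F.~Greer. Quasi-modular forms from mixed Noether-Lefschetz theory. arXiv:1809.06945.

\bibitem{hir} S.~Hohenegger, A.~Iqbal, and S.-J. Rey. M-strings, monopole strings, and modular forms. {\em Phys. Rev. D}, 92, 2015.

\bibitem{ip} E.~Ionel and T.~Parker. The Gopakumar-Vafa formula for symplectic manifolds. {\em Ann. of Math.}, 187, 2018.

\bibitem{js} D.~Joyce and Y.~Song. A theory of generalized Donaldson-Thomas invariants. {\em Mem. Amer. Math. Soc.}, 217, 2012.

\bibitem{kn} Y.~Kawamata and Y.~Namikawa. Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi-Yau varieties. {\em Invent. Math.}, 118, 1994.

\bibitem{kmps} A.~Klemm, D.~Maulik, R.~Pandharipande, and E.~Scheidegger. Noether-Lefschetz theory and the Yau-Zaslow conjecture. {\em J. Amer. Math. Soc.}, 23, 2010.

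\bibitem{kollar} J.~Koll\'ar. Flops. {\em Nagoya Math. J.}, 113, 1989.

\bibitem{lr} A.-M. Li and Y.~Ruan. Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds. {\em Invent. Math.}, 145, 2001.

\bibitem{li} J.~Li. A degeneration formula of GW-invariants. {\em J. Differential Geom.}, 60, 2002.

\bibitem{litian} J.~Li and G.~Tian. Comparison of algebraic and symplectic Gromov-Witten invariants. {\em Asian J. Math.}, 3, 1999.

\bibitem{liuroll} W.~Liu and S.~Rollenske. Two-dimensional semi-log-canonical hypersurfaces. {\em Le Matematiche}, 67, 2012.

\bibitem{ms} E.~Macr\`i and B.~Schmidt. Lectures on Bridgeland stability. In {\em Moduli of Curves}. Springer, 2017.

\bibitem{mp} D.~Maulik and R.~Pandharipande. Gromov-Witten theory and Noether-Lefschetz theory. arXiv:0705.1653.

\bibitem{pardon} J.~Pardon. Universally counting curves in Calabi-Yau threefolds. arXiv:2308.02948.

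\bibitem{saito} M.~Saito. Modules de Hodge polarisables. {\em Publ. RIMS}, 24, 1988.

\bibitem{simpson} C.~Simpson. Moduli of representations of the fundamental group of a smooth projective variety I. {\em Publ. Math. IH\'ES}, 79, 1994.

\bibitem{todasurvey} Y.~Toda. Stability conditions and curve counting invariants on Calabi-Yau 3-folds. {\em Kyoto J. Math.}, 52, 2012.

\bibitem{todak3} Y.~Toda. Stable pairs on local K3 surfaces. {\em J. Differential Geom.}, 92, 2012.

\bibitem{todahall} Y.~Toda. Hall algebras in the derived category and higher-rank DT invariants. {\em Algebr. Geom.}, 7, 2020.

\bibitem{yoshioka} K.~Yoshioka. Moduli spaces of twisted sheaves on a projective variety. {\em Adv. Stud. Pure Math.}, 45, 2006.

\end{thebibliography}

\end{document}
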